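\documentclass[reqno]{amsart}
\usepackage{amssymb, latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\p}{\varphi}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Bc}{\overline{\mathbb B}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Extremal Non-compactness on the Ball]{Extremal Non-compactness of Linear Fractional Composition Operators on Hardy and Bergman Spaces of the Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which linear fractional self-maps of the unit ball of $\C^n$ induce composition operators whose norm equals their essential norm. The classification covers the Hardy spaces and all standard weighted Bergman spaces for $0<p<\infty$, and the Hilbert spaces with kernel $(1-\ip zw)^{-\nu}$ for every $\nu>0$. The criterion is an explicit inequality between the first two derivatives of the symbol at one boundary point, and it does not depend on $p$. For $H^2$ of the disk it reduces to the theorem of Basor and Retsek. We also examine which parts of the result survive for symbols that are not linear fractional.
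\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Write $\B$ for the open unit ball of $\C^n$ and $\Sp$ for its boundary; when $n=1$ the ball is the disk $\D$. For $\nu>0$, let $A^2_\nu$ be the Hilbert space of holomorphic functions on $\B$ with reproducing kernel
\[
K_w^\nu(z)=(1-\ip zw)^{-\nu}.
\]
The monomials are orthogonal in $A_\nu^2$, and $\|z^\alpha\|_\nu^2=\alpha!/(\nu)_{|\alpha|}$, where $(\nu)_k=\nu(\nu+1)\cdots(\nu+k-1)$. The values $\nu=1$, $n$ and $n+1$ give the Drury--Arveson, Hardy and Bergman spaces.

If $\nu\ge n$, the norm is that of $L^2(m_\nu)$ for a probability measure $m_\nu$. This is surface measure on $\Sp$ for $\nu=n$, and a multiple of $(1-|z|^2)^{\nu-n-1}dV$ for $\nu>n$. Using $L^p(m_\nu)$ instead, we obtain the Hardy spaces $A^p_n=H^p(\B)$ and the weighted Bergman spaces $A^p_\nu$. Throughout the paper, \emph{either $\nu\geq n$ and $0<p<\infty$, or else $\nu>0$ and $p=2$}.

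A holomorphic map $\p:\B\to\B$ induces the composition operator $C_\p f=f\circ\p$. We call $\p$ \emph{linear fractional} if it is the quotient of an affine map by an affine function without zeros on $\Bc$. In this case $C_\p$ is bounded on $A^p_\nu$. Its essential norm $\|C_\p\|_e$ is its distance from the compact operators, and $C_\p$ is \emph{extremally non-compact} if $\|C_\p\|=\|C_\p\|_e$. Basor and Retsek \cite{BaR} found all linear fractional maps with this property on $H^2(\D)$. Our purpose is to find them on every $A^p_\nu$, in every dimension.

The answer is expressed at a \emph{contact point}, that is, a point $\zeta\in\Sp$ with $\eta=\p(\zeta)\in\Sp$. Set
\[
q=\ip{\p'(\zeta)\zeta}{\eta},\qquad b(x)=\ip{\p''(\zeta)(x,x)}{\eta},
\]
and choose the contact point so that the angular derivative $q$ is as small as possible. We prove in Theorem \ref{T:main} that, for $\nu\ge1$, the operator $C_\p$ is extremally non-compact exactly when
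\begin{equation}\label{E:crit}
\nu|b(x)|+\re b(x)\le(\nu-1)\bigl(q|x|^2-|\p'(\zeta)x|^2\bigr)\quad\text{whenever }\ip x\zeta=1 .
\end{equation}
For $\nu<1$, it is extremally non-compact exactly when $\p$ is affine. For a map of the disk that fixes $\zeta=1$, condition (\ref{E:crit}) reads
\begin{equation}\label{E:critdisk}
\nu|\p''(1)|+\re\p''(1)\le(\nu-1)\,\p'(1)\,(1-\p'(1)).
\end{equation}
When $\nu>1$ and $\p'(1)<1$, this confines $\p''(1)$ to a solid ellipse of eccentricity $1/\nu$. On $H^2(\D)$ it confines $\p''(1)$ to the ray $(-\infty,0]$. The rarity of extremal non-compactness found in \cite{BaR} is therefore a feature of the range $\nu\le1$.

The next section reviews earlier work and collects the standard facts that we use.

\section{Background}\label{S:back}

Shapiro \cite{Sha} proved that on $H^2(\D)$
\begin{equation}\label{E:shapiro}
\|C_\p\|_e^2=\limsup_{|w|\to1}\frac{N_\p(w)}{-\log|w|},\qquad N_\p(w)=-\sum_{\p(z)=w}\log|z|.
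\end{equation}
Norms are much harder to compute. Cowen \cite{Cow1} found them for affine symbols, and Hurst \cite{Hur} carried that computation to weighted Bergman spaces. Bourdon, Fry, Hammond and Spofford \cite{BFHS} reduced the non-compact linear fractional case on $H^2(\D)$ to a power series equation. Basor and Retsek recognized the series as hypergeometric and deduced the following theorem.

\begin{theorem}[\cite{BaR}]\label{T:BR}
Let
\begin{equation}\label{E:qd}
\p(z)=\frac{(1+q+qd)z+(d-q-qd)}{z+d}
\end{equation}
be a non-automorphic self-map of $\D$. Then $C_\p$ is extremally non-compact on $H^2(\D)$ if and only if $d>1$.
\end{theorem}

Hammond \cite{Ham} made a closer study of the zeros of this series. On other spaces we know only of partial results. A hyponormal operator has norm equal to its spectral radius, so examples come from the subnormality theorems for $C_\p^*$ of Cowen and Kriete \cite{CoK}, Cowen \cite{Cow2}, and Richman \cite{Ric1,Ric2}. Richman's papers treat the Bergman space of the disk and contain examples with no counterpart on $H^2$. Hammond and Patton \cite{HaP} compare the norms of one composition operator on different spaces of the disk.

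Linear fractional maps of the ball were introduced by Cowen and MacCluer \cite{CoM}. Jury \cite{Jur} bounded the norms of their composition operators and computed the spectral radii. Lower bounds for essential norms in terms of angular derivatives appear in the work of Jiang and Ouyang \cite{JiO}. We are not aware of an earlier classification for any Bergman space, or for any $n>1$.

The proof of Theorem \ref{T:BR} starts from a functional equation for the eigenvectors of $C_\p^*C_\p$. We take another route, which needs no eigenvectors. We join the identity to $\p$ by a chain of maps, in the manner of Loewner, and prove a dissipativity estimate for the vector fields that generate the chain.

Three standard facts will be needed; see \cite{Rud,Zhu}. For $p=2$ the first two follow directly from the form of the kernel.

First, the polynomials are dense in $A^p_\nu$, and
\begin{equation}\label{E:point}
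(1-|z|^2)^\nu|f(z)|^p\le\|f\|^p .
\end{equation}

Second, every affine function $\ell$ without zeros on $\Bc$ is the denominator of an automorphism $\omega$ of $\B$. There is a constant $q_\omega>0$ such that $1-|\omega(z)|^2=q_\omega(1-|z|^2)/|\ell(z)|^2$, and
\begin{equation}\label{E:isom}
\|\ell^{-2\nu/p}\,f\circ\omega\|^p=q_\omega^{-\nu}\|f\|^p .
\end{equation}

Third, if a holomorphic self-map $\p$ is $C^1$ up to the boundary near a contact point $\zeta$, then the Julia--Carath\'eodory theorem gives
\begin{equation}\label{E:JC}
\p'(\zeta)^*\eta=q\zeta,\qquad q=\lim_{r\to1}\frac{1-|\p(r\zeta)|^2}{1-r^2}>0 .
\end{equation}

\section{Chains of Linear Fractional Maps}\label{S:chains}

In this section we show that (\ref{E:crit}) implies $\|C_\p\|^p\le q^{-\nu}$. From now on,
\[
\theta=1-1/\nu .
\]
We start with a normal form. It is a version, at a contact point, of the Kre\u\i n space description of linear fractional maps in \cite{CoM} and of the kernel factorization in \cite{Jur}.

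\begin{lemma}\label{L:normal}
Let $\zeta,\eta\in\Sp$ and $q>0$, let $B$ be a matrix with $B^*\eta=q\zeta$, and let $u$ be a linear form. Write $x=z-\zeta$, $x'=z'-\zeta$, $v(x)=\ip x\zeta$ and $\ell(z)=1+u(x)$. Define
\begin{gather}
\p(z)=\eta+\frac{Bx}{1+u(x)},\label{E:normal}\\
P(x,x')=\ip x{x'}-u(x)\overline{v(x')}-v(x)\overline{u(x')}-\frac1q\ip{Bx}{Bx'},\notag
\end{gather}
and $P(x)=P(x,x)$. Then
\begin{equation}\label{E:kernel}
\ell(z)\overline{\ell(z')}\,\bigl(1-\ip{\p(z)}{\p(z')}\bigr)=q\bigl[1-\ip z{z'}+P(x,x')\bigr].
\end{equation}
Every linear fractional self-map with contact point $\zeta$ has the form (\ref{E:normal}), with $P\ge0$. Conversely, if $P\ge0$ and $B$ is invertible, then (\ref{E:normal}) is a linear fractional self-map of $\B$.
\end{lemma}

\noindent\emph{Proof.} Identity (\ref{E:kernel}) follows by expanding both sides and using $\ip{Bx}\eta=qv(x)$.

Given a linear fractional self-map, scale its denominator to equal $1$ at $\zeta$. This gives (\ref{E:normal}) with $B=\p'(\zeta)$, and $B^*\eta=q\zeta$ by (\ref{E:JC}). By (\ref{E:kernel}), $P(z-\zeta)\ge0$ for $z\in\Sp$. Every $x$ with $v(x)\ne0$ is a multiple of such a vector $z-\zeta$, so $P\ge0$.

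For the converse, (\ref{E:kernel}) gives $|\ell\eta+Bx|\le|\ell|$ on $\Bc$, with strict inequality on $\B$. At a zero of $\ell$ in $\Bc$ we would have $Bx=0$, hence $x=0$ and $\ell=1$, which is absurd.\qed

\medskip

In this notation $b(x)=-2qu(x)v(x)$. In particular, $\p$ is affine if and only if $u=0$. If $v(x)=1$, then $q|x|^2-|Bx|^2=qP(x)-\re b(x)$. By homogeneity and continuity, (\ref{E:crit}) is therefore equivalent to
\begin{equation}\label{E:crit2}
2|uv|-2\re(u\bar v)\le\theta P\quad\text{on }\C^n .
\end{equation}
The next lemma, a relative of the S-lemma, rewrites (\ref{E:crit2}) as an inequality between Hermitian forms.

\begin{lemma}\label{L:S}
If $\nu\ge1$ and (\ref{E:crit2}) holds, then there is an $s\ge0$ such that
\begin{equation}\label{E:crit3}
|u-sv|^2\le\theta sP .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} If $u=0$, take $s=0$. Otherwise consider the Hermitian form $Q=\theta P+2\re(u\bar v)$, which satisfies $Q\ge2|uv|$. It suffices to find $s>0$ with
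\[
s^{-1}|u|^2+s|v|^2\le Q.
\]
We may assume that $Q$ is positive definite. Indeed, the values of $s$ obtained for $Q+\varepsilon|x|^2$ stay in a compact subset of $(0,\infty)$ as $\varepsilon\to0$, because neither $u$ nor $v$ is zero.

Regard $Q$ as an inner product $(\cdot,\cdot)$. Choose $s$ so that $s^{-1/2}u$ and $s^{1/2}v$ have the same norm. Up to unimodular factors, these forms are $(\cdot,e)$ and $(\cdot,e')$, where $(e,e)=(e',e')$ and $(e,e')\ge0$. The largest eigenvalue of $x\mapsto(x,e)e+(x,e')e'$ belongs to the eigenvector $x_0=e+e'$. Since $(x_0,e)=(x_0,e')$, we have
\[
s^{-1}|u(x_0)|^2+s|v(x_0)|^2=2|u(x_0)v(x_0)|\le Q(x_0).
\]
So this eigenvalue is at most $1$, as required.\qed

\medskip

We now introduce notation that treats all of our spaces together. Let $R=\sum z_k\partial_k$, where $\partial_k=\partial/\partial z_k$. For $W\in C^\infty(\Bc)$, define
\[
I_\nu(W)=\int W\,dm_\nu\quad(\nu\ge n),\qquad I_\nu(W)=I_{\nu+1}\bigl((1+R/\nu)W\bigr)\quad(0<\nu<n).
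\]
Each $I_\nu$ is a continuous functional on $C^\infty(\Bc)$. Checking on monomials shows that $I_\nu(f\bar g)=\ip fg_\nu$ for $f$ and $g$ holomorphic near $\Bc$. An identity between continuous functionals on $C^\infty(\Bc)$ may be verified either on the monomials $z^\alpha\bar z^\beta$ or on the products $K^\nu_w\overline{K^\nu_{w'}}$, since both families have dense span.

By a \emph{test function} we mean a function of one of the forms
\[
W=|f|^2,\qquad\text{or, if }\nu\ge n,\qquad W=(|f|^2+\varepsilon)^{p/2},
\]
where $f$ is holomorphic near $\Bc$ and $\varepsilon>0$. Composition with a linear fractional self-map preserves test functions. Also $I_\nu(W)\geq0$ and $I_{\nu+1}(W)\ge0$ for every test function $W$.

To an affine function $g(z)=a_0+\sum a_kz_k$ we associate the operator
\[
D_g=\bar a_0\Bigl(1+\frac R\nu\Bigr)+\frac1\nu\sum_k\bar a_k\partial_k,\qquad\text{so that}\qquad D_gK_w^\nu=\overline{g(w)}K_w^{\nu+1}.
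\]
We write $\overline D_gW=\overline{D_g\overline W}$, and we conjugate vector fields in the same way. Testing on products of kernels gives
\begin{equation}\label{E:Dg}
I_{\nu+1}(D_gW)=I_\nu(\bar gW),\qquad I_{\nu+1}(\overline D_gW)=I_\nu(gW).
\end{equation}

\begin{lemma}\label{L:two}
Let $W$ be a test function, $g$ an affine function, $\tau\in\C$ and $\sigma\in\Sp$. Then
\begin{align}
I_\nu\bigl(2\re(\tau g)\,W\bigr)&\le I_{\nu+1}(D_g\overline D_gW)+|\tau|^2I_{\nu+1}(W),\label{E:square}\\
I_\nu\bigl(2\re(1-\ip z\sigma)\,W\bigr)&\ge\theta\, I_{\nu+1}(W).\label{E:hardy}
\end{align}
\end{lemma}

\noindent\emph{Proof.} By (\ref{E:Dg}), inequality (\ref{E:square}) says that
\[
I_{\nu+1}\bigl((D_g-\tau)(\overline D_g-\bar\tau)W\bigr)\ge0.
\]
If $W=|f|^2$, the left side is $\|(D_g-\tau)f\|_{\nu+1}^2$. Otherwise $\nu\ge n$ and $W=e^\phi$, with $\phi$ smooth and plurisubharmonic. Write $D_g-\tau=Y+c$, where $Y$ is a holomorphic vector field and $c$ is a constant. Then
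\[
(Y+c)(\overline Y+\bar c)e^\phi=e^\phi\bigl(|Y\phi+c|^2+Y\overline Y\phi\bigr)\ge0 ,
\]
and we integrate against $m_{\nu+1}$.

For (\ref{E:hardy}), unitary invariance lets us take $\sigma=e_1$. We have
\[
2\re(1-z_1)=|1-z_1|^2+(1-|z_1|^2),\qquad I_\nu(|1-z_1|^2W)\ge0.
\]
With $R'=\sum_{k\ge2}z_k\partial_k$, we claim that
\[
I_\nu\bigl((1-|z_1|^2)W\bigr)=\theta\, I_{\nu+1}(W)+\nu^{-1}I_{\nu+1}(R'W).
\]
Indeed, on $z^\alpha\bar z^\beta$ both sides vanish unless $\alpha=\beta$, and then both equal $\alpha!\,(\nu-1+|\alpha|-\alpha_1)/(\nu)_{|\alpha|+1}$.

It remains to see that $I_{\nu+1}(R'W)\ge0$. If $W=|f|^2$, this number is $\ip{R'f}f_{\nu+1}$, which is nonnegative because $R'$ is diagonal with nonnegative entries. Otherwise, the function
\[
\lambda\mapsto\int W(z_1,\lambda z_2,\dots,\lambda z_n)\,dm_{\nu+1}
\]
is radial and subharmonic, and so it is nondecreasing in $|\lambda|$. Its radial derivative at $1$ is $2I_{\nu+1}(R'W)$.\qed

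\medskip

These two inequalities combine to give the dissipativity estimate.

\begin{lemma}\label{L:field}
Let $X=\sum X_k\partial_k$ be a vector field with holomorphic polynomial coefficients. Suppose that
\begin{equation}\label{E:field}
\ip{X(z)}w+\ip z{X(w)}=\bigl(h(z)+\overline{h(w)}-\delta\bigr)(1-\ip zw)-\sum_jg_j(z)\overline{g_j(w)},
\end{equation}
where $\delta$ is real and $h$ and the $g_j$ are affine. Suppose also that
\[
h=-s(1-\ip z\sigma)+\sum_j\tau_jg_j,\qquad\sigma\in\Sp,\quad s\ge0,\quad\sum_j|\tau_j|^2\le\theta s .
\]
Then $I_\nu\bigl((X+\overline X)W\bigr)\le-\nu\delta\, I_\nu(W)$ for every test function $W$.
\end{lemma}

\noindent\emph{Proof.} For every $W\in C^\infty(\Bc)$,
\[
\frac1\nu I_\nu\bigl((X+\overline X)W\bigr)=I_\nu\bigl((2\re h-\delta)W\bigr)-\sum_jI_{\nu+1}(D_{g_j}\overline D_{g_j}W).
\]
To verify this, take $W=K^\nu_w\overline{K^\nu_{w'}}$. The two sides are then the two sides of (\ref{E:field}), evaluated at $z=w'$ and multiplied by $K_w^{\nu+1}(w')$.

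If $W$ is a test function, Lemma \ref{L:two} bounds the right side by
\[
-\delta I_\nu(W)+\Bigl(\sum_j|\tau_j|^2-\theta s\Bigr)I_{\nu+1}(W),
\]
and the last term is not positive.\qed

\begin{theorem}\label{T:suff}
Let $\zeta$ be a contact point of a linear fractional self-map $\p$. Suppose that $\nu\ge1$ and (\ref{E:crit}) holds at $\zeta$, or that $\nu>0$ and $\p$ is affine. Then $\|C_\p\|^p\le q^{-\nu}$ on $A^p_\nu$.
\end{theorem}

\noindent\emph{Proof.} In both cases (\ref{E:crit3}) holds for some $s\ge0$ with $\theta s\ge0$; in the affine case we take $s=0$. We shall deduce that
\begin{equation}\label{E:goal}
I_\nu(W\circ\p)\le q^{-\nu}I_\nu(W)
\end{equation}
for all test functions $W$. The theorem follows on letting $\varepsilon\to0$ and using the density of the polynomials.

Suppose first that $B$ is invertible. For $0\le t\le1$, set
\begin{gather*}
S_t=(1-t)I+\frac tqB^*B,\qquad q_t=\ip{S_t^{-1}\zeta}\zeta^{-1},\\
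B_t=q_t^{1/2}S_t^{1/2},\qquad\eta_t=q_t^{1/2}S_t^{-1/2}\zeta,\qquad
\p_t(z)=\eta_t+\frac{B_tx}{1+tu(x)} .
\end{gather*}
Then $|\eta_t|=1$ and $B_t^*\eta_t=q_t\zeta$. The Hermitian form that Lemma \ref{L:normal} attaches to $\p_t$ is $tP$, so $\p_t$ is a self-map. The map $\p_0$ is the identity and $q_0=1$. From $B^*\eta=q\zeta$ we get $q_1=q$ and $B_1=(B^*B)^{1/2}$. The unitary matrix $U=BB_1^{-1}$ satisfies $B^*U\eta_1=q\zeta$, and hence $U\eta_1=\eta$.

For $y\in\C^n$, write $\xi=B_t^{-1}(y-\eta_t)$. The relation $y=\p_t(z)$ then means that $\xi=x/(1+tu(x))$. Consequently the map
\[
\psi_t(y)=\eta+\frac{B\xi}{1+(1-t)u(\xi)}
\]
satisfies $\psi_t\circ\p_t=\p$, $\psi_0=\p$ and $\psi_1=U$. It has the form (\ref{E:normal}) at the point $\eta_t$, with matrix $BB_t^{-1}$ and angular derivative $q/q_t$. Since $\ip{y-\eta_t}{\eta_t}=q_tv(\xi)$, its Hermitian form is
\[
q_t\Bigl[\ip{S_t\xi}\xi-2(1-t)\re\bigl(u(\xi)\overline{v(\xi)}\bigr)-\frac1q|B\xi|^2\Bigr]=q_t(1-t)P(\xi)\ge0 .
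\]
By Lemma \ref{L:normal}, $\psi_t$ is also a linear fractional self-map of $\B$.

Let a dot denote $\partial/\partial t$, and define $X_t$ by $X_t\circ\p_t=\dot\p_t$. Explicitly,
\[
X_t(y)=\dot\eta_t+\dot B_t\xi-u(\xi)B_t\xi,
\]
which is a polynomial in $y$. Applied to $\p_t$, identity (\ref{E:kernel}) reads
\[
1-\ip{\p_t(z)}{\p_t(z')}=\frac{q_t\,[1-\ip z{z'}+tP(x,x')]}{(1+tu(x))\overline{(1+tu(x'))}} .
\]
Differentiating in $t$, we obtain
\[
\ip{X_t(y)}{y'}+\ip y{X_t(y')}=\Bigl(u(\xi)+\overline{u(\xi')}-\frac{\dot q_t}{q_t}\Bigr)(1-\ip y{y'})-q_tP(\xi,\xi').
\]
This holds for $y$ and $y'$ in the open set $\p_t(\B)$, and therefore everywhere.

Write $P=\sum|\lambda_j|^2$ with linear forms $\lambda_j$. By (\ref{E:crit3}) and the Riesz representation theorem, $u=sv+\sum c_j\lambda_j$ with $\sum|c_j|^2\le\theta s$. Moreover $v(\xi)=-(1-\ip y{\eta_t})/q_t$. Thus Lemma \ref{L:field} applies to $X_t$, with
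\[
h=u(\xi),\quad g_j=q_t^{1/2}\lambda_j(\xi),\quad\tau_j=q_t^{-1/2}c_j,\quad\sigma=\eta_t,\quad\delta=\dot q_t/q_t,
\]
and with $s/q_t$ in place of $s$.

Differentiating $\psi_t\circ\p_t=\p$ gives $\dot\psi_t+\psi_t'X_t=0$ on $\p_t(\B)$, and hence on $\Bc$. The test functions $W_t=W\circ\psi_t$ therefore satisfy
\[
\frac d{dt}I_\nu(W_t)=-I_\nu\bigl((X_t+\overline X_t)W_t\bigr)\ge\nu\frac{\dot q_t}{q_t}I_\nu(W_t).
\]
So $q_t^{-\nu}I_\nu(W_t)$ is nondecreasing in $t$. Comparing $t=0$ with $t=1$ gives (\ref{E:goal}).

Now let $B$ be arbitrary, and let $0<r<1$. Replacing $(B,u,q)$ by $(rB,ru,rq)$ changes $P$ into $rP+(1-r)|x|^2$. Choose a unitary $U_0$ with $U_0\zeta=\eta$. The matrix $B'=(1-\kappa)rB+\kappa rqU_0$ satisfies $B'^*\eta=rq\zeta$, and it is invertible for all but finitely many $\kappa$. Fix such a $\kappa\in(0,1-r)$, so small that the form $P'$ belonging to $(B',ru,rq)$ is at least $rP$. Then $|ru-rsv|^2\le\theta\, rs\,P'$, so the first part of the proof applies to the resulting self-map. As $r\to1$, these maps converge to $\p$ in $C^\infty(\Bc)$, and (\ref{E:goal}) follows.\qed

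\section{Extremal Non-compactness}\label{S:noncpt}

Two things remain to be done: we must prove the converse of Theorem \ref{T:suff}, and we must compute the essential norm. The converse does not require the symbol to be linear fractional.

\begin{proposition}\label{P:nec}
Let $\p$ be any holomorphic self-map of $\B$ that is $C^2$ up to the boundary near a contact point $\zeta$. Suppose that $\|C_\p\|^p\le q^{-\nu}$ on $A^p_\nu$. If $\nu\ge1$, then (\ref{E:crit}) holds at $\zeta$. If $\nu<1$, then $b(x)=0$ whenever $\ip x\zeta=1$.
\end{proposition}

\noindent\emph{Proof.} In this proof all norms are those of $A^2_\nu$. The hypothesis gives
\begin{equation}\label{E:L2}
\|f\circ\p\|^2\le q^{-\nu}\|f\|^2
\end{equation}
for every zero-free $f\in A^2_\nu$; when $p\ne2$, apply it to $f^{2/p}$. If $\nu\le1$, then (\ref{E:L2}) holds for all $f\in A^2_\nu$. Indeed, either $p=2$, or else $n=\nu=1$ and we may replace $f$ by its outer factor.

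Fix $x$ with $\ip x\zeta=1$, and write $B=\p'(\zeta)$, $b=b(x)$ and $\Delta=q|x|^2-|Bx|^2$. Let $\mu$ be a complex measure on an interval $[1,M]$. For small $\varepsilon>0$ and $1\le t\le M$, the points $z_t=\zeta-\varepsilon tx$ and $w_t=\eta-\varepsilon tBx$ lie in $\B$. Put
\[
f=\int K^\nu_{w_t}\,d\mu(t),\qquad h=\int K^\nu_{z_t}\,d\mu(t).
\]
If $f$ satisfies (\ref{E:L2}), the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:CS}
q^{-\nu}\|h\|^2+\|f\|^2-2\re\ip{f\circ\p}h\ge0 .
\end{equation}
Each term is a double integral of kernels. With $L=\varepsilon q(t+t')$ we have, uniformly on $[1,M]^2$,
\begin{align*}
q(1-\ip{z_t}{z_{t'}})&=L-\varepsilon^2qtt'|x|^2,\\
1-\ip{w_t}{w_{t'}}&=L-\varepsilon^2tt'|Bx|^2,\\
1-\ip{\p(z_t)}{w_{t'}}&=L-\varepsilon^2tt'|Bx|^2-\tfrac12\varepsilon^2t^2b+o(\varepsilon^2).
\end{align*}
Raise these to the power $-\nu$ and substitute in (\ref{E:CS}). The terms $L^{-\nu}$ cancel. Dividing by $\nu q^{-\nu-1}\varepsilon^{1-\nu}$ and letting $\varepsilon\to0$, we find that
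\begin{equation}\label{E:limit}
\iint k(t,t')\,d\bar\mu(t)\,d\mu(t')\ge0,\qquad k(t,t')=\frac{\Delta tt'-\frac12(bt^2+\bar bt'^2)}{(t+t')^{\nu+1}} .
\end{equation}
If $t=e^{2y}$ and $t'=e^{2y'}$, then $k(t,t')=(tt')^{(1-\nu)/2}\Phi(y-y')$, where
\[
\Phi(y)=\frac{\Delta-\frac12(be^{2y}+\bar be^{-2y})}{(2\cosh y)^{\nu+1}} .
\]

Suppose that $\nu\le1$. Then (\ref{E:limit}) holds for every $\mu$, so $\Phi$ is a positive definite function. In particular it is bounded, and for $\nu<1$ this forces $b=0$. For $\nu=1$ we have $\Phi(y)\to-b/2$ as $y\to+\infty$. By Bochner's theorem $\Phi$ is the Fourier transform of a positive measure, and $T^{-1}\int_0^T\Phi$ tends to the mass of this measure at the origin. Hence $b\le0$, which is (\ref{E:crit}) for $\nu=1$.

Suppose now that $\nu>1$. Here we must choose $\mu$ so that $f$ has no zeros. Let $\beta=(\nu-1)/2+i\gamma$ with $\gamma$ real, and take
\[
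d\mu=t^{\beta-1}G\,dt,\qquad G=(1-1/t)^{\beta-1}(1-t/M)^{\nu-\beta-1}.
\]
This is a constant multiple of $(t-1)^{\beta-1}(M-t)^{\nu-\beta-1}dt$. Euler's integral
\[
\int_0^1\frac{\tau^{\beta-1}(1-\tau)^{\nu-\beta-1}}{((1-\tau)a_0+\tau a_1)^\nu}\,d\tau=\frac{\Gamma(\beta)\Gamma(\nu-\beta)}{\Gamma(\nu)}\,a_0^{\beta-\nu}a_1^{-\beta}\qquad(\re a_0,\re a_1>0)
\]
shows that $f(z)$ is a nonzero multiple of $(1-\ip z{w_1})^{\beta-\nu}(1-\ip z{w_M})^{-\beta}$. Thus $f$ is zero-free, and (\ref{E:limit}) applies. Regarding $G$ as a function of $y$ and putting $T=\frac12\log M$, we get
\[
\int_0^T\!\!\int_0^T\Phi(y-y')e^{-2i\gamma(y-y')}\,\overline{G(y)}G(y')\,dy\,dy'\ge0 .
\]
The second factor of $G$ has modulus at most $1$, and so
\[
\int_0^T|G-1|\,dy\le\int_0^\infty\Bigl(\bigl|(1-e^{-2y})^{\beta-1}-1\bigr|+\bigl|(1-e^{-2y})^{\nu-\beta-1}-1\bigr|\Bigr)dy<\infty .
\]
Since $\Phi$ is bounded and integrable, replacing $G$ by $1$ changes the double integral by an amount bounded independently of $T$. Dividing by $T$ and letting $T\to\infty$, we obtain
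\[
\int_{-\infty}^\infty\Phi(y)e^{-2i\gamma y}\,dy\ge0.
\]
We evaluate this by means of the beta integral
\[
\int_{-\infty}^\infty\frac{e^{2ay}\,dy}{(2\cosh y)^{\nu+1}}=\frac{\Gamma(\frac{\nu+1}2+a)\,\Gamma(\frac{\nu+1}2-a)}{2\,\Gamma(\nu+1)},\qquad|\re a|<\frac{\nu+1}2 .
\]
After removal of the positive factor $|\Gamma(\beta)|^2/(2\Gamma(\nu+1))$, the result is $\Delta|\beta|^2\ge\re\bigl(b\bar\beta(\bar\beta+1)\bigr)$. Because $\beta+\bar\beta=\nu-1$, this may be written as
\[
(\nu-1)\Delta\ge\re b+\nu\re\bigl(b\,\bar\beta/\beta\bigr).
\]
As $\gamma$ varies, $\bar\beta/\beta$ runs through a dense subset of the unit circle, and (\ref{E:crit}) follows.\qed

\medskip

We turn to the essential norm. In one variable, and on $H^2$, the next result is a special case of (\ref{E:shapiro}).

\begin{proposition}\label{P:ess}
Let $\p$ be a linear fractional self-map with $\|\p\|_\infty=1$. Its angular derivative attains a minimum $q$ on the set $E$ of contact points, and $\|C_\p\|_e^p=q^{-\nu}$ on $A^p_\nu$.
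\end{proposition}

\noindent\emph{Proof.} Use the notation of Lemma \ref{L:normal} at some $\zeta\in E$, and write $P(z-\zeta)=\sum|g_j(z)|^2$ with $g_j$ affine. By (\ref{E:kernel}), $E=\Sp\cap N$, where $N$ is the affine subspace on which all the $g_j$ vanish. By (\ref{E:kernel}) and (\ref{E:JC}), the angular derivative at $\zeta'\in E$ is $q/|\ell(\zeta')|^2$. It therefore attains its minimum. We take $\zeta$ to be a point where it does, so that $|\ell|\le1$ on $E$.

For the lower bound, consider the unit vectors $f_w=(1-|w|^2)^{\nu/p}K_w^{2\nu/p}$ with $w=\p(r\zeta)$. If $T$ is compact, then (\ref{E:point}) gives
\[
\|C_\p-T\|^p\ge(1-r^2)^\nu\,|f_w(w)-(Tf_w)(r\zeta)|^p .
\]
By (\ref{E:point}) and the density of the polynomials, $(1-|z|^2)^\nu|g(z)|^p\to0$ as $|z|\to1$, uniformly for $g$ in a compact subset of $A^p_\nu$. Since $|f_w(w)|^p=(1-|w|^2)^{-\nu}$, the right side tends to $q^{-\nu}$ as $r\to1$.

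For the upper bound, write $C_\p=M_FV$, where $M_F$ is multiplication by $F=\ell^{2\nu/p}$ and $Vf=\ell^{-2\nu/p}f\circ\p$. Let $\omega$ be an automorphism with denominator $\ell$. Then $\p\circ\omega^{-1}$ is affine, and its angular derivative at $\omega(\zeta)$ is $q/q_\omega$. The affine case of Theorem \ref{T:suff}, together with (\ref{E:isom}), gives $\|V\|^p\le q^{-\nu}$. It is now enough to show that $\|M_FV\|_e\le\|V\|$.

Suppose first that $\nu\ge n$. There is a holomorphic function $G$, continuous on $\Bc$, with $|G|\le1$ on $\Bc$ and $G=F$ on $E$. If $E=\{\zeta\}$, take $G$ constant. Otherwise $N$ meets $\B$, and an automorphism carries $N\cap\Bc$ onto the intersection of $\Bc$ with a linear subspace. Conjugating the orthogonal projection onto this subspace produces a linear fractional retraction $\pi$ of $\Bc$ onto $N\cap\Bc$. By the maximum principle on $N\cap\B$, we may take $G=F\circ\pi$.

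For $\varepsilon>0$, the compact set $\{z\in\Bc:|F-G|\ge\varepsilon\}$ misses $E$, so on this set $|\p|\le r$ for some $r<1$. Hence
\[
\|(F-G)Vf\|^p\le\varepsilon^p\|Vf\|^p+C\max_{|w|\le r}|f(w)|^p ,
\]
with $C$ independent of $f$. Montel's theorem now shows that $M_{F-G}V$ is compact. Thus $\|M_FV\|_e\le\|M_GV\|\le\|V\|$.

Suppose next that $p=2$. Consider the kernels $J=1-\ip z{z'}$, $P=\sum g_j(z)\overline{g_j(z')}$ and $J_1=J+P$. By (\ref{E:kernel}), every negative power of $J_1$ is positive semidefinite. So is $P/J_1$, and its diagonal values are less than $1$. The expansion
\[
J^{-\nu}=\sum_{k\ge0}\frac{(\nu)_k}{k!}P^kJ_1^{-\nu-k}
\]
therefore converges, and it shows that $J^{-\nu}-\nu g_j(z)\overline{g_j(z')}J_1^{-\nu-1}$ is positive semidefinite. By (\ref{E:kernel}), this means that $f\mapsto g_j\ell^{-\nu-1}f\circ\p$ is bounded from $A^2_{\nu+1}$ to $A^2_\nu$. The inclusion of $A^2_\nu$ in $A^2_{\nu+1}$ is compact and $M_\ell$ is bounded, so each $M_{g_j}V$ is compact on $A^2_\nu$.

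The formula for $\|z^\alpha\|_\nu$ shows that the commutators $[M_{z_i}^*,M_{z_k}]$ and the operator $I-\sum M_{z_k}^*M_{z_k}$ are compact. Hence $z_k\mapsto M_{z_k}$ extends to a unital $*$-homomorphism of $C(\Sp)$ into the Calkin algebra. It sends $F$ to $M_F$, because the Taylor series of $F$ converges in multiplier norm. Given $\varepsilon>0$, there is a constant $C$ such that $|F|^2\le1+\varepsilon+C\sum|g_j|^2$ on $\Sp$. Therefore $V^*M_F^*M_FV\le(1+\varepsilon)V^*V$ in the Calkin algebra, and we let $\varepsilon\to0$.\qed

\medskip

The classification now follows.

\begin{theorem}\label{T:main}
Let $n\ge1$, and suppose that $\nu\ge n$ and $0<p<\infty$, or that $\nu>0$ and $p=2$. Let $\p$ be a linear fractional self-map of $\B$ with $\|\p\|_\infty=1$, and let $\zeta$ be a contact point at which the angular derivative takes its least value $q$.
\begin{enumerate}
\item[(a)] If $\nu\ge1$, then $\|C_\p\|=\|C_\p\|_e$ on $A^p_\nu$ if and only if
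\[
\nu|b(x)|+\re b(x)\le(\nu-1)\bigl(q|x|^2-|\p'(\zeta)x|^2\bigr)\quad\text{whenever }\ip x\zeta=1 .
\]
\item[(b)] If $\nu<1$, then $\|C_\p\|=\|C_\p\|_e$ on $A^2_\nu$ if and only if $\p$ is affine.
\end{enumerate}
When the two norms agree, their common value is $q^{-\nu/p}$.
\end{theorem}

\noindent\emph{Proof.} By Proposition \ref{P:ess}, extremal non-compactness is equivalent to $\|C_\p\|^p\le q^{-\nu}$. Theorem \ref{T:suff} gives sufficiency in both parts, and Proposition \ref{P:nec} gives necessity. In (b), note that if $b=-2quv$ vanishes on the hyperplane $v=1$, then $u=0$.\qed

\medskip

Condition (\ref{E:crit2}) becomes weaker as $\nu$ grows. For $\nu=1$ it says that $u=sv$ with $s\ge0$. The complete picture for a linear fractional self-map of $\B$ is thus as follows.
\begin{itemize}
\item If $\|\p\|_\infty<1$, then $C_\p$ is compact and nonzero, so it is never extremally non-compact.
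\item If $\|\p\|_\infty=1$ and $\p$ is affine, then $C_\p$ is extremally non-compact on every $A^p_\nu$.
\item If $\|\p\|_\infty=1$ and $\p$ is not affine, then the values of $\nu$ for which $C_\p$ is extremally non-compact on $A^2_\nu$ form either the empty set or a half-line $[\nu_0,\infty)$ with $\nu_0\ge1$. For $\nu\ge n$, the answer on $A^p_\nu$ is the same for all $p$.
\item In the last case, $\nu_0=1$ exactly when the denominator of $\p$ is a multiple of $\ip z\zeta+d$ with $d>1$. For $n=1$ this contains Theorem \ref{T:BR}. For $n>1$ it shows that the same condition governs the Drury--Arveson space.
\end{itemize}

\section{Two Families of Examples}\label{S:ex}

For the maps (\ref{E:qd}) we have $\p''(1)=-2q/(1+d)$. For a non-automorphic map and $\nu\geq1$, the criterion (\ref{E:critdisk}) therefore becomes
\[
\frac\nu{|1+d|}-\re\frac1{1+d}\le\frac{(\nu-1)(1-q)}2 .
\]
The best-studied examples are the Cowen--Kriete maps
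\[
\p_{r,s}(z)=\frac{(r+s)z+(1-s)}{r(1-s)z+(1+sr)},\qquad0<s<1,\quad|r|<1 .
\]
Here $q=s$ and $\p_{r,s}''(1)=-2s(1-s)r/(1+r)$. So, for $\nu\ge1$, extremal non-compactness is equivalent to
\[
\nu\Bigl|\frac r{1+r}\Bigr|-\re\frac r{1+r}\le\frac{\nu-1}2 .
\]
For real $r$ this says that $r\ge-(\nu-1)/(3\nu+1)$. At $\nu=1$ we recover the condition $r\ge0$ of \cite{CoK,BaR}. At $\nu=2$ we obtain $r\ge-1/7$, the threshold that occurs in Richman's work on subnormality \cite{Ric1}.

The second family shows that the directions transverse to $\zeta$ matter. For $n=2$, $0<q<1$ and $0\le\tau<\sqrt{1-q}$, let
\[
\p(z_1,z_2)=\Bigl(1-\frac{q(1-z_1)}{1+\tau z_2},\ 0\Bigr).
\]
At $\zeta=e_1$ the form $P(x)=(1-q)|x_1|^2+|x_2|^2-2\tau\re(x_2\bar x_1)$ is positive definite. By (\ref{E:kernel}), $\p$ is a self-map whose only contact point is $e_1$. For $x=(1,y)$ we have $b(x)=-2q\tau y$, and (\ref{E:crit}) reads
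\[
2\nu\tau|y|-2\tau\re y\le(\nu-1)(1-q+|y|^2).
\]
Thus, for $\nu\ge1$, the operator is extremally non-compact exactly when
\[
\tau\le\frac{\nu-1}{\nu+1}\sqrt{1-q}.
\]
The factor in front of the square root is $0$ on the Drury--Arveson space, $1/3$ on the Hardy spaces, and $1/2$ on the Bergman spaces. Yet on the line $z_2=0$ the map is affine and does not depend on $\tau$.

\section{Symbols That Are Not Linear Fractional}\label{S:other}

Since Proposition \ref{P:nec} holds for every smooth symbol, it is natural to ask whether the linear fractional hypothesis can be removed from Theorem \ref{T:main}. It cannot, even on $H^2(\D)$, and no condition on finitely many derivatives at the contact point can take the place of (\ref{E:crit}). On the other hand, once the symbol is composed with a sufficiently strong hyperbolic automorphism, the second derivative is the only obstruction. Let $\omega_r(z)=(z+r)/(1+rz)$.

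\begin{theorem}\label{T:other}
Let $\mathcal F$ be the class of maps $\p$ that are holomorphic near $\overline\D$, fix $1$, and satisfy $|\p|<1$ on $\overline\D\setminus\{1\}$. The following statements hold on $H^2(\D)$.
\begin{enumerate}
\item[(a)] If $\p\in\mathcal F$ and $C_\p$ is extremally non-compact, then $\p''(1)$ is real and $\p''(1)\le0$.
\item[(b)] If $\p\in\mathcal F$, then $C_{\p\circ\omega_r}$ is extremally non-compact for all $r<1$ sufficiently close to $1$ if and only if $\p''(1)$ is real.
\item[(c)] For every $N\geq1$ there is a rational $\p\in\mathcal F$ that agrees to order $N$ at $1$ with the map $(1+z)/2$, but for which $\|C_\p\|>\|C_\p\|_e$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} Let $\p\in\mathcal F$ and $q=\p'(1)$. The map $\p$ is univalent near $1$, and its modulus is bounded away from $1$ elsewhere. So (\ref{E:shapiro}) and Julia's inequality give
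\[
\|C_\p\|_e^2=\limsup_{z\to1}\frac{1-|z|^2}{1-|\p(z)|^2}=\frac1q .
\]
Part (a) now follows from Proposition \ref{P:nec}. So does the necessity in (b), because $\p\circ\omega_r\in\mathcal F$ and the derivatives of $\omega_r$ at $1$ are real.

For the sufficiency in (b), put $Z=(1+z)/(1-z)$ and write
\[
\frac{2q}{1-\p(z)}=Z+H(Z).
\]
The function $H$ is bounded on the right half-plane and holomorphic at infinity, where it takes the real value $1+\p''(1)/q$. Hence $|H|\le C$ and $|\im H(Z)|\le C/|Z|$ for some $C$. With $\varepsilon=(1-r)/(1+r)$, the automorphism $\omega_r$ corresponds to $Z\mapsto Z/\varepsilon$. The map $\psi=\p\circ\omega_r$ has $\psi'(1)=\varepsilon q$, and for small $\varepsilon$,
\[
\Bigl|\frac{2\varepsilon q}{1-\psi(z)}\Bigr|^2=|Z+\varepsilon H(Z/\varepsilon)|^2\le|Z|^2+2\varepsilon C\re Z+\varepsilon^2(2C+C^2)\le|Z+1|^2 .
\]
In other words, $|1-z|/|1-\psi(z)|\le1/\psi'(1)$.

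Elliott and Jury \cite{ElJ} proved that a self-map $\Psi$ of the half-plane for which $Z/\Psi(Z)$ has a finite nontangential limit $\lambda>0$ at infinity induces a composition operator of norm $\sqrt\lambda$ on the Hardy space of the half-plane. Transferred to the disk, this says that
\[
f\mapsto\frac{1-\psi}{1-z}\,f\circ\psi
\]
has norm $\psi'(1)^{1/2}$ on $H^2(\D)$. Therefore $\|C_\psi\|\le\psi'(1)^{-1/2}=\|C_\psi\|_e$.

For (c), let $\delta>0$ and define $\p$ by
\[
\frac1{1-\p(z)}=\frac2{1-z}+\frac{g(z)}{2(1-g(z))},\qquad g(z)=\Bigl(\frac{1-z}{1+\delta-z}\Bigr)^N .
\]
Since $|g|<1$ on $\overline\D$, the right side has real part greater than $3/4$ on $\overline\D\setminus\{1\}$. It follows that $\p\in\mathcal F$. Also $\p(z)-(1+z)/2=O(|1-z|^{N+2})$, so $\|C_\p\|_e^2=2$. But $\p(0)\to1$ as $\delta\to0$, and hence $\|C_\p\|^2\ge(1-|\p(0)|^2)^{-1}>2$ for small $\delta$.\qed

\medskip

Theorem \ref{T:other} does not classify the extremally non-compact operators with arbitrary symbol, and we leave that problem open. A second problem concerns linear fractional maps. On $H^2(\D)$, a norm that exceeds the essential norm is located by the hypergeometric equation of \cite{BaR}. Our method shows when the excess occurs on the other spaces, but it does not measure it.

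\medskip

\noindent\emph{Problem:} Determine $\|C_\p\|$ on $A^p_\nu$ when $\p$ is linear fractional and (\ref{E:crit}) fails.

\begin{thebibliography}{99}

\bibitem{BaR} E. L. Basor and D. Q. Retsek, \emph{Extremal non-compactness of composition operators with linear fractional symbol}, J. Math. Anal. Appl. \textbf{322} (2006), 749--763; arXiv:math/0507518.

\bibitem{BFHS} P. S. Bourdon, E. E. Fry, C. Hammond and C. H. Spofford, \emph{Norms of linear-fractional composition operators}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2459--2480.

\bibitem{Cow1} C. C. Cowen, \emph{Linear fractional composition operators on $H^2$}, Integral Equations Operator Theory \textbf{11} (1988), 151--160.

\bibitem{Cow2} C. C. Cowen, \emph{Transferring subnormality of adjoint composition operators}, Integral Equations Operator Theory \textbf{15} (1992), 167--171.

\bibitem{CoK} C. C. Cowen and T. L. Kriete, \emph{Subnormality and composition operators on $H^2$}, J. Funct. Anal. \textbf{81} (1988), 298--319.

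\bibitem{CoM} C. C. Cowen and B. D. MacCluer, \emph{Linear fractional maps of the ball and their composition operators}, Acta Sci. Math. (Szeged) \textbf{66} (2000), 351--376.

\bibitem{ElJ} S. Elliott and M. T. Jury, \emph{Composition operators on Hardy spaces of a half-plane}, Bull. London Math. Soc. \textbf{44} (2012), 489--495.

\bibitem{Ham} C. Hammond, \emph{Zeros of hypergeometric functions and the norm of a composition operator}, Comput. Methods Funct. Theory \textbf{6} (2006), 37--50.

\bibitem{HaP} C. Hammond and L. J. Patton, \emph{Norm inequalities for composition operators on Hardy and weighted Bergman spaces}, Oper. Theory Adv. Appl. \textbf{202} (2010), 265--272.

\bibitem{Hur} P. R. Hurst, \emph{Relating composition operators on different weighted Hardy spaces}, Arch. Math. (Basel) \textbf{68} (1997), 503--513.

\bibitem{JiO} L. Jiang and C. Ouyang, \emph{Compact differences of composition operators on holomorphic function spaces in the unit ball}, arXiv:1008.1675.

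\bibitem{Jur} M. T. Jury, \emph{Norms and spectral radii of linear fractional composition operators on the ball}, arXiv:0707.3425.

\bibitem{Ric1} A. E. Richman, \emph{Subnormality and composition operators on the Bergman space}, Integral Equations Operator Theory \textbf{45} (2003), 105--124.

\bibitem{Ric2} A. E. Richman, \emph{Composition operators with complex symbol having subnormal adjoint}, Houston J. Math. \textbf{29} (2003), 371--384.

\bibitem{Rud} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{Sha} J. H. Shapiro, \emph{The essential norm of a composition operator}, Ann. of Math. \textbf{125} (1987), 375--404.

\bibitem{Zhu} K. Zhu, \emph{Spaces of Holomorphic Functions in the Unit Ball}, Springer, 2005.

\end{thebibliography}

\end{document}
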